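\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\mathbf{D}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
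\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title[Non-vanishing loci and symplectic fibrations]{Derived equivalence, non-vanishing loci\\ and symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the derived invariance of all the Hodge numbers $h^{0,i}$, and Popa's conjecture on cohomological support loci, for a class of varieties of arbitrary dimension. It contains all varieties whose Iitaka fiber is birational to a holomorphic symplectic manifold or to a Calabi--Yau complete intersection, and all varieties with a holomorphic two-form or a Poisson structure of corank at most three. Nothing is assumed about the equivalence, the partner, the monodromy or the singular fibers.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a pair of conjectures on how much of the cohomology of the canonical bundle is determined by the derived category. We work over $\CC$, we write $\D(X)$ for the bounded derived category of coherent sheaves on a smooth projective variety $X$, and equivalences are exact and $\CC$-linear. The first conjecture is part of the expectation, usually attributed to Kontsevich, that Hodge numbers are derived invariants.

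\begin{conj}\label{hodge}
If $\D(X)\simeq\D(Y)$, then $h^{0,i}(X)=h^{0,i}(Y)$ for all $i$.
\end{conj}

For the second, set
$$V^i_m(\omega_X)=\{\alpha\in\Pic^0(X)\mid h^i(X,\omega_X\otimes\alpha)\ge m\},$$
and let $V^i_m(\omega_X)_0$ be the union of its components through the origin. By \cite{Ro}, an equivalence induces an isomorphism $\Aut^0(X)\times\Pic^0(X)\simeq\Aut^0(Y)\times\Pic^0(Y)$.

\begin{conj}[\cite{Po}, \cite{LP}]\label{loci}
For all $i$ and all $m\geq 1$, this isomorphism maps $\{\id_X\}\times V^i_m(\omega_X)_0$ onto $\{\id_Y\}\times V^i_m(\omega_Y)_0$.
\end{conj}

Lombardi and Popa \cite{LP} deduced Conjecture \ref{loci} from Conjecture \ref{hodge}, applied to $X$ and its cyclic covers. Put $n=\dim X$. Conjecture \ref{hodge} is known for $i=n-1,n$ by Hochschild homology, for $i=1$ by \cite{PS}, and for $i=2,n-2$ by recent work of Abuaf \cite{Ab2}, \cite{Ab3}. For all $i$ at once, it is known for varieties of maximal Albanese dimension \cite{CP}, under conditions which make some line bundle transform into an object of non-zero rank \cite{Ab1}, and when $X$ itself is holomorphic symplectic or a direct factor of such a variety (\cite{Ta}, \cite{Le}, \cite{Ab3}). Here we prove both conjectures under a condition that involves only the subvarieties with torsion canonical bundle by which $X$ is fibered.

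A \emph{leaf} of $X$ is a general fiber $F$, with $\omega_F$ torsion, of an almost holomorphic map $X\dashrightarrow B$ with connected fibers. We allow $F$ to be a point or all of $X$. Let $\bar F$ be its canonical cover. By the Beauville--Bogomolov theorem \cite{Be1},
\begin{equation}\label{BB}
\bar F=(A\times Z_1\times\cdots\times Z_r)/\Gamma ,
\end{equation}
where $A$ is an abelian variety, $\Gamma$ is a finite group acting freely, and each $Z_j$ is irreducible symplectic or Calabi--Yau. (Here Calabi--Yau means simply connected, of dimension at least $3$, and without holomorphic forms of intermediate degree.) Holomorphic forms on $\bar F$ are parallel for a Ricci-flat metric, so the common kernel of all holomorphic $1$-forms and $2$-forms is a direct summand $\N\subseteq T_{\bar F}$. We call it the \emph{null bundle} and denote its rank by $c(F)$. For instance, $c(F)=0$ for abelian varieties, holomorphic symplectic manifolds and Enriques manifolds.

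\begin{defn}\label{tame}
We say that $F$ is \emph{tame} if one of the following holds, where $c=c(F)$.
\begin{enumerate}
\item[(T1)] $c\le 3$.
\item[(T2)] $c\le 5$, and the $\Gamma$-invariant holomorphic $2$-forms on $A$ are spanned by products of $\Gamma$-invariant holomorphic $1$-forms.
\item[(T3)] $\N$ pulls back to the tangent bundle of one Calabi--Yau factor $Z$, of any dimension $c$, and $h^{p,q}(Z)=0$ whenever $p-q\ge c/2$ and $p+q\ne c$.
\end{enumerate}
\end{defn}

The second condition in (T2) is automatic if $\pi_1(F)$ is finite. The vanishing in (T3) holds for complete intersections of ample divisors in smooth toric varieties or flag varieties. There is no bound on the dimension or on the number of the symplectic factors.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety all of whose leaves are tame. Then Conjectures \ref{hodge} and \ref{loci} hold for every smooth projective $Y$ and every equivalence $\D(X)\simeq\D(Y)$.
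\end{theorem}

The hypothesis can often be checked without knowing the leaves.

\begin{cor}\label{cases}
Conjectures \ref{hodge} and \ref{loci} hold for $X$ in each of the following cases.
\begin{enumerate}
\item[(i)] The common kernel of the holomorphic $1$-forms and $2$-forms on $X$ has dimension at most $3$ at a general point.
\item[(ii)] $X$ carries a holomorphic bivector field of generic corank at most $3$.
\item[(iii)] For some integer $k\neq0$, a component of the general fiber of the rational map defined by $|kK_X|$ is birational to a smooth projective $M$ such that either $\omega_M$ is torsion and $c(M)\le3$, or $M$ is a Calabi--Yau complete intersection in projective space.
\end{enumerate}
\end{cor}

Theorem \ref{main} comes from a statement about sheaves. Every equivalence fibers $X$ and $Y$ birationally over a common base, with derived equivalent leaves as fibers. When these particular leaves of $X$ are tame, we show that the two canonical bundles have isomorphic higher direct images on the base (Theorem \ref{direct}). We do not prove the conjectures in general; see Question \ref{open} for a basic case that is left open.

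The construction of the common fibration in \S\ref{sec:fibration} is in the spirit of \cite{Ka}, \cite{To} and \cite{LO}. The main work is in \S\ref{sec:lefschetz}. There we split the Lefschetz $\sll_2$ of a leaf into a symplectic part and a null part. We then correct the cohomological Fourier--Mukai transform, compatibly with monodromy, so that it preserves the degree along the symplectic directions. Two known ideas enter. One is Taelman's observation \cite{Ta} that the Looijenga--Lunts--Verbitsky algebra can be recovered from Hochschild cohomology. The other is the use of the Hodge--Riemann relations for the Mukai pairing, whose signatures were exploited in \cite{An} and \cite{Ab2}. The outcome, in \S\ref{sec:comparison}, is a comparison of Hodge bundles which is bounded for the Hodge metrics. Koll\'ar's theorems then carry it across the singular fibers. In particular, the symplectic forms on the leaves need not extend to $X$.

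\section{The common fibration}\label{sec:fibration}

Fix an equivalence $\Phi=\Phi_\E\colon\D(X)\to\D(Y)$, and let $W\subseteq X\times Y$ be the support of its kernel, with projections $p$ and $q$. We use three facts from \cite[\S6.2]{Hu}. The fibers of $p$ and $q$ are non-empty and connected. The kernel of $\Phi^{-1}$ also has support $W$. Finally, $p^*K_X$ and $q^*K_Y$ have the same degree on every curve in $W$.

A \emph{chain} is a sequence $x_0,y_1,x_1,\dots,y_N,x_N$ with $(x_{j-1},y_j)$ and $(x_j,y_j)$ in $W$ for all $j$. Being joined by a chain is an equivalence relation on $X$.

\begin{prop}\label{fibration}
There are dense open sets $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$, a smooth affine variety $U$, and smooth projective morphisms $f\colon X^\circ\to U$ and $g\colon Y^\circ\to U$, with connected fibers $F_u$ and $F'_u$, such that:
\begin{enumerate}
\item[(i)] each $F_u$ is an equivalence class;
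\item[(ii)] $\omega_{F_u}$ is torsion;
\item[(iii)] some perfect complex $\cP$ on $X^\circ\times_UY^\circ$ restricts, for every $u\in U$, to the kernel of an equivalence $\D(F_u)\simeq\D(F'_u)$.
\end{enumerate}
\end{prop}

We call the $F_u$ the \emph{leaves of $\Phi$}.

\begin{proof}
Apply the quotient theorem of Campana \cite{Ca}, \cite[Theorem IV.4.16]{Ko2} to the proper family $W\to Y$ of connected subsets of $X$. It gives a dense open set $X^\circ$ and a proper morphism $f\colon X^\circ\to U$ whose fibers are equivalence classes. Put $Y^\circ=Y\setminus q(p^{-1}(X\setminus X^\circ))$. Since $X^\circ$ is a union of classes,
\begin{equation}\label{saturated}
W^\circ:=p^{-1}(X^\circ)=q^{-1}(Y^\circ).
\end{equation}
The map $fp$ is constant on the fibers of $W^\circ\to Y^\circ$. So the image of $W^\circ$ in $Y^\circ\times U$ is proper and bijective over the normal variety $Y^\circ$, and is therefore the graph of a morphism $g$. This morphism is proper with connected fibers because $fp$ is. After shrinking $U$, we may assume that $U=\operatorname{Spec}R$, $f$ and $g$ are smooth.

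For (ii), fix $x_0\in F_u$. The chains of length $N$ starting at $x_0$ form a projective scheme, which for large $N$ maps onto $F_u$ by $x_N$. Any curve in $F_u$ is then dominated by a curve of chains. On that curve the pullbacks $x_j^*K_X$ and $y_j^*K_Y$ all have the same degree, and this degree is zero because $x_0$ is constant. So $\omega_{F_u}\simeq\omega_X|_{F_u}$ is numerically trivial, hence torsion by \cite{Be1}.

For (iii), note that by \eqref{saturated} the kernels of $\Phi$ and $\Phi^{-1}$ restrict to mutually inverse kernels on $X^\circ\times Y^\circ$. They give an equivalence of the $\CC$-linear stable $\infty$-categories of quasi-coherent complexes on $X^\circ$ and $Y^\circ$. We claim that it is $R$-linear.

An $R$-linear structure on such a category is a map of $E_2$-algebras from $R$ to its Hochschild cochains \cite[\S\S4.8.5, 5.3]{Lu}. For $X^\circ$ and $Y^\circ$ we have $HH^{<0}=0$ and $HH^0=R$, so the connective cover of the Hochschild cochains is the discrete ring $R$. An $R$-linear structure is thus the same as an endomorphism of the $\CC$-algebra $R$. It remains to see that the automorphism $\rho$ of $R=HH^0$ induced by the equivalence is trivial. For $t\in R$, the function $f^*t-g^*\rho(t)$ acts by zero on the kernel, so it vanishes on $W^\circ$. As $fp=gq$ is surjective, $\rho(t)=t$. This proves the claim.

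By \cite[Theorem 1.2]{BFN}, an $R$-linear equivalence is given by a kernel $\cP$ on the smooth variety $X^\circ\times_UY^\circ$. Its direct image on $X^\circ\times Y^\circ$ is the restriction of $\E$, so $\cP$ is perfect. Base change to the points of $U$ gives (iii).
\end{proof}

\noindent{\bf Canonical covers.}
The bundles $\omega_{F_u}$ and $\omega_{F'_u}$ have the same order. We shrink $U$ so that this order is a constant $e$ and the $e$-th powers of $\omega_{X^\circ/U}$ and $\omega_{Y^\circ/U}$ are trivial. Trivializations of these powers define $\mu_e$-torsors $\cX\to X^\circ$ and $\cY\to Y^\circ$, whose fibers over $U$ are the canonical covers.

\begin{lemma}\label{lift}
After shrinking $U$, the trivializations can be chosen so that there is a flat $\mu_e$-equivariant family of isomorphisms
$$\phi_u\colon H^*(\cX_u,\CC)\longrightarrow H^*(\cY_u,\CC),$$
each of which is the cohomological transform of a derived equivalence.
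\end{lemma}

\begin{proof}
Equivalences commute with Serre functors, so $\Hom(\cP_u\otimes\omega_{F_u},\cP_u\otimes\omega_{F'_u})$ is spanned by an isomorphism. By generic base change we get, after shrinking $U$, an isomorphism
$$\theta\colon\cP\otimes\omega_{X^\circ/U}\longrightarrow\cP\otimes\omega_{Y^\circ/U}.$$
The trivializations turn its $e$-th iterate into a unit of $\operatorname{End}(\cP)=R$. We rescale one of them so that this unit is $1$.

On $\cX\times_U\cY$ both canonical bundles are tautologically trivial. Hence $\theta$ becomes an automorphism of the pullback of $\cP$ with $\theta^e=1$, and splits it into $e$ eigensummands. The group $\mu_e\times\mu_e$ permutes these transitively, and the diagonal preserves each of them. Let $\cQ$ be one of them.

By the lifting theorem of Bridgeland and Maciocia (\cite{BM}, \cite[\S7.3]{Hu}), the pullback of $\cP_u$ to $\cX_u\times\cY_u$ is a sum of $e$ kernels of equivalences. These are indecomposable, so by the Krull--Schmidt property $\cQ_u$ is one of them. The Mukai vectors of the $\cQ_u$ form a flat family, invariant under the diagonal $\mu_e$, and they define $\phi_u$.
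\end{proof}

\section{Lefschetz operators along the leaves}\label{sec:lefschetz}

Let $\bar F$ be a smooth projective variety of dimension $d$ with trivial canonical bundle, and fix an ample class $\ell$. Set
$$V_k=\bigoplus_{p-q=k}H^{p,q}(\bar F),\qquad HT^j=\bigoplus_{p+q=j}H^q(\bar F,\wedge^pT_{\bar F}).$$
We view $HT^j$ as a space of operators on $H^*(\bar F,\CC)$, acting by contraction. The cohomological transform of a derived equivalence commutes with complex conjugation and preserves each $V_k$ and the Mukai pairing \cite[\S5.2]{Hu}. By \cite[Theorem 1.4]{CRV} and \cite[Theorem 1.2]{MS}, it also conjugates $HT^j$ to $HT^j$.

Let $\fa$ be the complex Lie algebra of operators generated by $HT^2$, its complex conjugate $\overline{HT^2}$, and the elements $xy-yx$ with $x,y\in HT^1+\overline{HT^1}$. By the above, $\fa$ is preserved by derived equivalences.

\medskip
\noindent{\bf Blocks.}
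Write $\bar F$ as in \eqref{BB}. The group $\Gamma$ acts diagonally on $A\times\prod Z_j$ and permutes the $Z_j$ \cite{Be2}. Let $T=H^0(A,T_A)$. A \emph{block} $\beta$ is one of the following:
\begin{itemize}
\item a $\Gamma$-orbit of factors $Z_j$;
\item a \emph{flat block}, that is, a non-zero subspace $T_\beta\subseteq T$ which is the sum of the isotypic components of an irreducible representation $S$ of $\Gamma$ and of its dual.
\end{itemize}
The flat block of the trivial representation, if present, is the \emph{trivial block}. Let $d_\beta$ be the dimension of a block. Let $H_\beta$ be the cohomology of the product of the orbit in the first case, and $\wedge^*(T_\beta^\vee\oplus\overline{T}{}_\beta^\vee)$ in the second. Then
$$H^*(\bar F,\CC)=\Big(\bigotimes_\beta H_\beta\Big)^\Gamma .$$
The tensor product of two distinct flat blocks, or of their duals or conjugates, has no invariants. Therefore every element of $H^j(\bar F,\CC)$ or $HT^j$ with $j=1,2$ is a sum of invariant elements coming from single blocks.

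In particular $\ell=\sum\ell_\beta$, and $\ell_\beta$ satisfies hard Lefschetz on $H_\beta$. We obtain mutually commuting real $\sll_2$-triples $(L_\beta,h_\beta,\Lambda_\beta)$ on $H^*(\bar F,\CC)$. Here $L_\beta$ is multiplication by $\ell_\beta$, and $h_\beta$ is the degree in $H_\beta$ minus $d_\beta$. They preserve each $V_k$.

A block is \emph{symplectic} if it carries a non-zero invariant holomorphic $1$-form or $2$-form, and \emph{null} otherwise. On a symplectic block these forms have no common kernel. This is clear for an orbit. For a flat block, the common kernel is stable under $\Gamma$ and its centralizer, so it is a sum of isotypic components; and a non-zero invariant form is non-zero on the components of both $S$ and $S^\vee$. Thus $\N$ is the sum of the null blocks. We put $c=c(\bar F)$ and $s=d-c$.

\begin{lemma}\label{blocks}
The triple of a null block commutes with $\fa$. The triple of a symplectic block $\beta$ lies in a simple ideal $\fa_\beta$ of $\fa$, on which $\ad h_\beta$ has eigenvalues in $\{0,\pm2\}$. Distinct blocks give distinct ideals.
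\end{lemma}

\begin{proof}
Let $\fb_\beta$ be generated by those generators of $\fa$ that come from $\beta$. These subalgebras commute with each other, and their sum is $\fa$. The triple of $\beta$ commutes with $\fb_\gamma$ for $\gamma\neq\beta$. So we may treat one block at a time.

If $\beta$ is null, it contributes nothing to $HT^1$, to $H^2(\OO_{\bar F})$ or to $H^0(\wedge^2T_{\bar F})$. So $\fb_\beta$ is generated by classes $\mu\in H^1(T_{\bar F})$ and their conjugates. Such a $\mu$ commutes with $h_\beta$. The commutator $[\mu,L_\beta]$ is multiplication by the contraction of $\ell_\beta$ with $\mu$, which is an invariant $(0,2)$-class of the block and hence zero. It follows that $\mu$ commutes with $\Lambda_\beta$ as well. The same holds for $\bar\mu$, since the triple is real.

For symplectic blocks we use the following remark. In a graded Lie algebra $\mathfrak k_{-2}\oplus\mathfrak k_0\oplus\mathfrak k_2$, the subalgebra generated by $\mathfrak k_{\pm2}$ is an ideal. We apply it to the grading by $p-q$.

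Suppose that $\beta$ is the orbit of an irreducible symplectic factor $Z$, whose stabilizer $\Gamma_Z$ fixes the symplectic form. Let $\widetilde H$ be the orthogonal sum of $H^2(Z,\CC)$ and a hyperbolic plane. The Lefschetz triples of $Z$ generate $\so(\widetilde H)$. This algebra has degrees $0,\pm2$ both for the cohomological grading and for the grading by $p-q$, and its pieces of non-zero degree for the latter are $HT^2(Z)$ and $\overline{HT^2(Z)}$; see \cite{LL}, \cite{Ve}, \cite{Ta}. The $\Gamma_Z$-invariants of these two pieces are the corresponding pieces of $\so(\widetilde H^{\Gamma_Z})$. That algebra is simple, since $\dim\widetilde H^{\Gamma_Z}\ge5$, and it contains the triple of any invariant ample class. By the remark, $\fb_\beta$ is this algebra, acting diagonally on the orbit. We take $\fa_\beta=\fb_\beta$.

Suppose finally that $\beta$ is flat and symplectic. Put $H=T_\beta^\vee\oplus\overline T{}_\beta^\vee$ and $\widetilde H=H\oplus H^\vee$. Then $H_\beta=\wedge^*H$ is the spin module of $\so(\widetilde H)=\wedge^2\widetilde H$. This algebra has cohomological degrees $0,\pm2$, and the triple of $\beta$ lies in the derived algebra of $\so(\widetilde H)^\Gamma$. Moreover $\widetilde H=I\oplus\bar I$ with $I=T_\beta\oplus\overline T{}_\beta^\vee$, and the contribution of $\beta$ to $HT^2$ is $(\wedge^2I)^\Gamma$. This is the piece of $\so(\widetilde H)^\Gamma$ of degree $-2$ for the grading by $p-q$.

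If $\beta$ is the trivial block, then $\fb_\beta=\so(\widetilde H)$, as it contains all commutators of elements of $\widetilde H$. It is simple unless $d_\beta=1$, and in that case the triple spans one of its two simple factors. If $\beta$ is not trivial, it carries an invariant $2$-form, and there are three possibilities:
$$\begin{array}{lll}
T_\beta=S^{\oplus m},& S\text{ orthogonal},\ m\ge2:& \so(\widetilde H)^\Gamma=\so_{4m};\\
T_\beta=S^{\oplus m},& S\text{ symplectic},\ m\ge1:& \so(\widetilde H)^\Gamma=\mathfrak{sp}_{4m};\\
T_\beta=S^{\oplus m}\oplus (S^\vee)^{\oplus m'},& S\not\simeq S^\vee,\ m,m'\ge1:& \so(\widetilde H)^\Gamma=\mathfrak{gl}_{2m+2m'}.
\end{array}$$
In each case the derived algebra is simple and $(\wedge^2I)^\Gamma\ne0$. By the remark, the derived algebra equals $\fb_\beta$, and we take it as $\fa_\beta$.
\end{proof}

Summing over the symplectic blocks and over the null blocks gives two commuting triples
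$$(L_s,h_s,\Lambda_s)\quad\text{and}\quad(L_c,h_c,\Lambda_c),$$
which we call the \emph{symplectic triple} and the \emph{null triple}. Their sum is the Lefschetz triple $(L,h,\Lambda)$ of $\ell$. They do not change when the cover in \eqref{BB} is replaced by a larger one, so they depend only on $(\bar F,\ell)$. Set
$$w_s=\exp\tfrac\pi2(L_s-\Lambda_s),\qquad w_c=\exp\tfrac\pi2(L_c-\Lambda_c),\qquad w=w_sw_c .$$
By Lemma \ref{blocks}, $w_c$ centralizes $\fa$ and $w$ normalizes it.

For $x\in V_k$ of cohomological degree $j$, define
$$Q(x,y)=(-1)^{k(k-1)/2}\,(\sqrt{-1})^{\,j}\int_{\bar F}x\wedge\bar y .$$
Up to the sign depending on $k$, this is the Mukai pairing of $x$ and $\bar y$. Hence $Q$ is preserved by derived equivalences. The operators $L$ and $h$ are skew for $Q$, hence so is $\Lambda$, and $w$ preserves $Q$.

If $x$ is primitive of degree $j$, then $w(L^rx)$ is a positive multiple of $(-1)^rL^{d-j-r}x$. Since $j\equiv k \pmod 2$, the constant in the definition of $Q$ equals $(-1)^{j(j-1)/2}(\sqrt{-1})^{\,k}$. The Hodge--Riemann relations therefore say that
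\begin{equation}\label{HR}
\langle x,y\rangle:=Q(x,wy)\quad\text{is a positive definite Hermitian form.}
\end{equation}
On each Lefschetz component it is a constant multiple of the usual Hodge metric.

\medskip
\noindent{\bf Families.}
We return to the families $\cX$ and $\cY$ of Lemma \ref{lift}, polarized by ample classes pulled back from $X$ and $Y$. Objects attached to $\cY$ carry a prime. A family of linear maps between total cohomologies of the fibers is \emph{admissible} if it is flat, is $\mu_e$-equivariant, and preserves each $V_k$.

\begin{lemma}\label{flat}
The symplectic triple and the null triple are admissible. The number $c$ and the conditions of Definition \ref{tame} do not depend on the fiber.
\end{lemma}

\begin{proof}
Equivariance holds because the triples are canonical. Over a small ball in $U$, the cover \eqref{BB} extends to the family together with its $\Gamma$-action. The first-order deformations of $A\times\prod Z_j$ are the sums of those of the factors, and the factors are unobstructed. Hence the extended cover is a product of deformations of the factors, and the K\"unneth decomposition is flat. So is the decomposition of $H^1(A,\CC)$ into isotypic components, and thus each $H_\beta$ is flat. Finally, the representations of $\Gamma$ on the Hodge pieces of $H_\beta$ are locally constant. Therefore a block stays symplectic or stays null, and all the assertions follow.
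\end{proof}

\begin{prop}\label{align}
There is an admissible isomorphism between the cohomologies of the fibers of $\cX$ and $\cY$ under which
$$h_s'=h_s\qquad\text{and}\qquad w_c'=z\,w_c .$$
Here $z$ commutes with both null triples, and on each fiber $z=\prod_{\beta\in\Sigma}(-1)^{h_\beta}$ for some set $\Sigma$ of symplectic blocks of $\cX_u$. In particular $s'=s$ and $c'=c$.
\end{prop}

\begin{proof}
We begin by identifying the two cohomologies through $\phi$. Then $Q'=Q$ and $\fa'=\fa$.

\smallskip
\noindent\emph{Step 1. We arrange that $w'=w$.}
Let $\tau=w^{-1}w'$. By \eqref{HR}, $\langle x,\tau y\rangle=\langle x,y\rangle'$, so $\tau$ is self-adjoint and positive. Since $\tau$ preserves $Q$, its adjoint is $w^{-1}\tau^{-1}w$. Hence $w\tau w^{-1}=\tau^{-1}$, and the positive square root of $\tau$ satisfies
$$\tau^{1/2}w'\tau^{-1/2}=\tau^{1/2}w\,\tau^{1/2}=w .$$
The operator $\tau$ is admissible, so its eigenvalues are constant. Thus $\tau^{1/2}$ is a polynomial in $\tau$ with constant coefficients, and is admissible too. It normalizes $\fa$, because $\Ad\tau^{1/2}$ is a polynomial in $\Ad\tau$. We conjugate all primed operators by $\tau^{1/2}$. Then $w'=w$, and Lemma \ref{blocks} still holds for both sets of triples with the same algebra $\fa$.

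\smallskip
\noindent\emph{Step 2. Comparison of the symplectic triples.}
Work in one fiber, and put $J_\beta=L_\beta-\Lambda_\beta$, $J=L_s-\Lambda_s$ and $J'=L_s'-\Lambda_s'$. We claim that
\begin{equation}\label{signs}
J'=\sum_\beta\varepsilon_\beta J_\beta,\qquad\varepsilon_\beta=\pm1,
\end{equation}
where $\beta$ runs over the symplectic blocks of $\cX_u$.

The element $J$ is conjugate to $\sqrt{-1}\,h_s$. By Lemma \ref{blocks}, $\ad J$ is therefore semisimple on $\fa$, with eigenvalues in $\{0,\pm2\sqrt{-1}\}$. The same holds for $J'$. On $\fa$ we have $\exp(\frac\pi2\ad J)=\Ad w=\exp(\frac\pi2\ad J')$. So $J$ and $J'$ have the same centralizer in $\fa$, namely the fixed algebra of $\Ad w$. In particular they commute, and they have non-zero components in the same simple ideals, which are the $\fa_\beta$.

Write $J'=\sum J'_\beta$ with $J'_\beta\in\fa_\beta$, and choose a Cartan subalgebra of $\fa_\beta$ containing $J_\beta$ and $J'_\beta$. Every root takes the same value on these two elements up to sign. Let $R_\pm$ be the set of roots which do not vanish on $J_\beta\pm J'_\beta$. These two sets are disjoint. If $\alpha_\pm\in R_\pm$, then neither $\alpha_++\alpha_-$ nor $\alpha_+-\alpha_-$ is a root, since it would belong to both. So $R_+$ is orthogonal to $R_-$.

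A reflection in a root of $R_+$ preserves the span of $R_+$. A reflection in any other root fixes $J_\beta+J'_\beta$, and so preserves $R_+$. As the Weyl group acts irreducibly, $R_+$ is empty or spans the whole space, and in the second case $R_-$ is empty. Thus $J'_\beta=\pm J_\beta$, which proves \eqref{signs}.

Let $\Sigma=\{\beta\mid\varepsilon_\beta=-1\}$. From $w_sw_c=w'_sw'_c$ we get $w'_c=zw_c$ with
$$z=(w'_s)^{-1}w_s=\prod_{\beta\in\Sigma}\exp(\pi J_\beta)=\prod_{\beta\in\Sigma}(-1)^{h_\beta}.$$
This is a product of exponentials of elements of $\fa$, so it commutes with both null triples.

\smallskip
\noindent\emph{Step 3. We arrange that $h'_s=h_s$.}
Put $L_\varepsilon=\sum\varepsilon_\beta L_\beta$ and $\Lambda_\varepsilon=\sum\varepsilon_\beta\Lambda_\beta$. Then $(L_\varepsilon,h_s,\Lambda_\varepsilon)$ is an $\sll_2$-triple in $\fa$. It is admissible, because
$$L_\varepsilon-\Lambda_\varepsilon=J',\qquad L_\varepsilon+\Lambda_\varepsilon=\tfrac12[h_s,J'] .$$
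Fix an element of $SL_2(\CC)$ that conjugates $h$ to $\sqrt{-1}(L-\Lambda)$ in the abstract Lie algebra $\sll_2$. Let $C$ and $C'$ be its images in the representations defined by $(L_\varepsilon,h_s,\Lambda_\varepsilon)$ and $(L'_s,h'_s,\Lambda'_s)$. They are admissible, and
$$Ch_sC^{-1}=\sqrt{-1}\,J'=C'h'_s(C')^{-1}.$$
So conjugation by $C^{-1}C'$ turns $h'_s$ into $h_s$. It does not change the primed null triple, which commutes with $\fa$, so the relation $w'_c=zw_c$ persists. Finally, $s$ is the largest eigenvalue of $h_s$, whence $s'=s$.
\end{proof}

\section{Comparison of higher direct images}\label{sec:comparison}

\noindent{\bf Hodge bundles.}
For $\mu_e$-equivariant Hermitian holomorphic bundles on $U$, write $E\approx E'$ if there is an equivariant holomorphic isomorphism $E\to E'$ which, together with its inverse, is bounded in norm by a constant.

The spaces $V_k$ form holomorphic bundles. They are the successive quotients of the holomorphic subbundles $V_k\oplus V_{k+2}\oplus\cdots$ of the flat bundle, and we give them the metric \eqref{HR}. An admissible map $P$ preserves these subbundles, so it is holomorphic on each $V_k$. Its adjoint $P^*$ is flat, because $Q$, $w$ and $w'$ are flat. Hence $P^*P$ has constant eigenvalues, and $P$ is bounded. In particular, admissible isomorphisms induce relations $\approx$.

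Let $K^{a,b}\subseteq H^{d,a+b}(\cX_u)$ be the subspace on which $h_s=a$ and $h_c=b$. These subspaces give an orthogonal decomposition of holomorphic bundles
\begin{equation}\label{decomp}
H^{d,k}=\bigoplus_{a+b=k}K^{a,b},\qquad 0\le a\le s,\quad 0\le b\le c .
\end{equation}

\begin{prop}\label{bundles}
The relation $(K^{a,b})^{\oplus2}\approx(K'^{\,a,b})^{\oplus2}$ always holds for $b\le1$ and for $b\ge c-1$. If the leaves of $\Phi$ are tame, it holds for all $b$.
\end{prop}

\begin{proof}
Let $\Omega$ be a holomorphic volume form on a fiber. The formula
$$(\Omega x,\Omega y)\longmapsto\Big(\int\Omega xy\Big)\Omega,\qquad x\in H^{0,k},\ y\in H^{0,d-k},$$
does not depend on $\Omega$, and defines perfect equivariant holomorphic pairings. The harmonic representatives of $\Omega$, $x$ and $y$ for the Ricci-flat metric are parallel, and the volume of the fibers is constant. So the pairings are unitary up to a constant factor, and
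$$K^{a,b}\approx K^{0,0}\otimes(K^{s-a,c-b})^\vee .$$
The same holds for $\cY$. We may therefore assume that $b\le c/2$.

Identify the two cohomologies as in Proposition \ref{align}, and set
$$E^{a,b}=\{x\in V_{d-a-b}\mid h_sx=ax\}.$$
This bundle is the same for $\cX$ and $\cY$, and it is stable under $z$ and both null triples. Consider a class in $E^{a,b}$ of Hodge type $(p_s,q_s)$ along the symplectic blocks and $(p_c,q_c)$ along the null blocks. We have $a=p_s+q_s-s$, and hence
\begin{equation}\label{types}
b=2(s-p_s)+(c-p_c+q_c),\qquad p_c+q_c-c=b-2(d-p_s-p_c).
\end{equation}
So the eigenvalues of $h_c$ on $E^{a,b}$ are at most $b$ and congruent to $b$ modulo $2$, and the eigenspace for $b$ is exactly $K^{a,b}$. The same is true of $h'_c$ and $K'^{\,a,b}$.

For $b=0$ this gives $K^{a,0}=E^{a,0}=K'^{\,a,0}$, with both null triples acting trivially. For $b=1$ only the two-dimensional representation of $\sll_2$ occurs, so
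$$(K^{a,1})^{\oplus2}\approx E^{a,1}\approx(K'^{\,a,1})^{\oplus2}.$$
This proves the first assertion, and the second in case (T1).

For the other two cases, let $E_-$ be the $(-1)$-eigenspace of $z$ on $E^{a,b}$. We observe:
\begin{equation}\label{noflip}
\text{if $b$ is even and $h_c=0$ on $E_-$, then $E_-=0$.}
\end{equation}
Indeed, $w_c=1$ on $E_-$, so $w'_c=-1$ there. But a non-zero representation of $\sll_2$ with even weights contains a non-zero vector killed by $L-\Lambda$, and such a vector would be fixed by $w'_c$.

\smallskip
\noindent\emph{Case} (T2). Only $b=2$ remains. The hypothesis says that every symplectic block is either the trivial block or an orbit of irreducible symplectic factors. The trivial block is not in $\Sigma$. Otherwise, for a non-zero holomorphic $1$-form $\xi$, the operator $z$ would act by $-1$ on $\Omega\bar\xi\in E^{1,0}$, where $w_c=w'_c=1$. For an orbit $\beta$ of irreducible symplectic factors, $h_\beta$ has even eigenvalues on $H^{d,k}$. Consequently $z=1$ on $K^{a,2}$. Thus $E_-$ has no vector of weight $2$, and $E_-=0$ by \eqref{noflip}.

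So $w_c=w'_c$ on $E^{a,2}$. For either triple, $E^{a,2}$ is a sum of trivial and three-dimensional representations. On the latter, $\exp\frac\pi2(L-\Lambda)$ has eigenvalues $-1,1,-1$. Hence
$$(K^{a,2})^{\oplus2}\approx\ker\big(w_c+1\colon E^{a,2}\to E^{a,2}\big)\approx(K'^{\,a,2})^{\oplus2}.$$

\smallskip
\noindent\emph{Case} (T3). Let $2\le b\le c/2$. By \eqref{types}, every class in $E^{a,b}$ has $p_c-q_c\ge c/2$. The hypothesis gives $p_c+q_c=c$, so $h_c=0$ on $E^{a,b}$ and $K^{a,b}=0$. If $b$ is odd, it follows that $E^{a,b}=0$. If $b$ is even, then \eqref{noflip} gives $w'_c=w_c=1$ on $E^{a,b}$. As $w'_c$ anticommutes with $h'_c$, we get $h'_c=0$ there. In both cases $K'^{\,a,b}=0$.
\end{proof}

\noindent{\bf Extension across the singular fibers.}
Choose a smooth projective $B\supseteq U$ such that $B\setminus U$ is a simple normal crossing divisor. Choose smooth projective varieties $\widehat X\supseteq X^\circ$ and $\widehat Y\supseteq Y^\circ$ on which $f$ and $g$ extend to morphisms $\hat f$ and $\hat g$ to $B$. Since $f$ and $g$ are proper, the preimages of $U$ are $X^\circ$ and $Y^\circ$.

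\begin{theorem}\label{direct}
If the leaves of $\Phi$ are tame, then
$$R^k\hat f_*\omega_{\widehat X}\simeq R^k\hat g_*\omega_{\widehat Y}\quad\text{for all }k,$$
and $h^{0,i}(X)=h^{0,i}(Y)$ for all $i$.
\end{theorem}

\begin{proof}
The Hodge bundle $R^kf_*\omega_{X^\circ/U}$ is the $\mu_e$-invariant part of \eqref{decomp}, and likewise for $g$. By Proposition \ref{bundles}, there is an isomorphism
\begin{equation}\label{openiso}
(R^kf_*\omega_{X^\circ/U})^{\oplus2}\simeq(R^kg_*\omega_{Y^\circ/U})^{\oplus2}
\end{equation}
of holomorphic bundles which is bounded in both directions for the Hodge metrics.

By \cite[Theorem 2.6]{Ko1}, the sheaf $R^k\hat f_*\omega_{\widehat X/B}$ is locally free and is the upper canonical extension of this Hodge bundle. Let $t=0$ be a local equation of $B\setminus U$ at one of its smooth points. By Schmid's norm estimates \cite{Sc}, a holomorphic section defined for $t\ne0$ belongs to this extension if and only if its Hodge norm is locally $O(|t|^{-1+\epsilon})$ for some $\epsilon>0$. This condition is preserved by \eqref{openiso} and by its inverse. So \eqref{openiso} extends to an isomorphism outside codimension two, and then to all of $B$. It is algebraic by GAGA. The Krull--Schmidt theorem for coherent sheaves \cite{At} removes the doubling, which proves the first assertion.

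By \cite[Theorem 3.1]{Ko1}, the complex $\mathbf R\hat f_*\omega_{\widehat X}$ is the sum of its shifted cohomology sheaves. Hence
$$h^j(\widehat X,\omega_{\widehat X})=\sum_kh^{j-k}(B,R^k\hat f_*\omega_{\widehat X})=h^j(\widehat Y,\omega_{\widehat Y}).$$
We conclude by Serre duality and the birational invariance of $h^{0,i}$.
\end{proof}

\noindent{\bf Cohomological support loci.}
To pass to Conjecture \ref{loci} we need tameness to survive \'etale covers.

\begin{lemma}\label{covers}
A connected finite \'etale cover $F_1$ of a tame manifold $F$ is tame.
\end{lemma}

\begin{proof}
The canonical cover of $F_1$ covers $\bar F$. After enlarging the cover in \eqref{BB}, it corresponds to a subgroup $\Gamma_1\subseteq\Gamma$. Its null bundle is contained in the pullback of $\N$, and contains the tangent bundles of all Calabi--Yau factors. So (T1) and (T3) are inherited. Suppose that $F$ satisfies (T2) and $F_1$ does not. Then $\Gamma_1$ has a non-trivial flat symplectic block. This block has dimension at least $2$. It lies in the $\Gamma$-stable complement of $T^\Gamma$ in $T$, which is null for $\Gamma$ by (T2). Therefore $c(F_1)\le c(F)-2\le3$.
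\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The leaves of $\Phi$ are tame, so Theorem \ref{direct} gives Conjecture \ref{hodge}.

We now use two results of \cite[\S\S2--3]{LP}. Suppose that the Rouquier isomorphism sends $(\id_X,\alpha)$ to $(\id_Y,\alpha')$ with $\alpha$ torsion, and let $\pi\colon X_\alpha\to X$ and $\pi'\colon Y_{\alpha'}\to Y$ be the associated cyclic covers. First, there is an equivalence $\widetilde\Phi\colon\D(X_\alpha)\to\D(Y_{\alpha'})$ with
$$\pi'_*\circ\widetilde\Phi\simeq\Phi\circ\pi_*\qquad\text{and}\qquad\pi'^*\circ\Phi\simeq\widetilde\Phi\circ\pi^* .$$
Second, the proof of the main theorem of \cite{LP} establishes Conjecture \ref{loci} for $\Phi$ once Conjecture \ref{hodge} is known for $(X,Y)$ and for all these pairs $(X_\alpha,Y_{\alpha'})$.

Apply the two displayed isomorphisms to skyscraper sheaves and compare supports. This shows that chains for $\widetilde\Phi$ project to chains for $\Phi$, and that a chain for $\Phi$ can be lifted starting from any point over its initial point. A general leaf of $\widetilde\Phi$ therefore maps onto a leaf $F_u$ of $\Phi$, so it is a connected component of $\pi^{-1}(F_u)$. It is tame by Lemma \ref{covers}, and Theorem \ref{direct} applies to $\widetilde\Phi$.
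\end{proof}

\section{Varieties with tame leaves}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cases}]
Let $F$ be a leaf of $X$. We show that it is tame. Its normal bundle is trivial, so the pullback $E$ of $T_X$ to $\bar F$ sits in an exact sequence
$$0\longrightarrow T_{\bar F}\longrightarrow E\longrightarrow\OO_{\bar F}^{\oplus(n-d)}\longrightarrow0 .$$

(i) Every holomorphic $1$-form on $X$ vanishes on $\N$. Contraction with a holomorphic $2$-form on $X$ maps $\N$ into the conormal bundle, which is trivial. But $\Hom(\N,\OO_{\bar F})=0$, since $\N$ is a direct summand of $T_{\bar F}$ killed by all $1$-forms. Hence $\N$ lies in the common kernel of the forms on $X$, and $c(F)\le3$.

(ii) We work in the abelian category of semistable sheaves of slope zero on $\bar F$, modulo sheaves supported in codimension two. The bundle $T_{\bar F}$ is polystable, because $\bar F$ has a Ricci-flat metric. Let $S$ be a stable summand of $\N$. By the definition of $\N$, the bundle $S$ is not trivial, it has no non-zero skew form, and no other summand of $T_{\bar F}$ is dual to it. So either $S^\vee$ is not a Jordan--H\"older factor of $E$, or $S\simeq S^\vee$ occurs in $E$ exactly once.

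The image $I$ of the map $E^\vee\to E$ given by the bivector carries a non-degenerate skew form. In the first case $S$ is not a factor of $I$, since $I$ is self-dual. In the second case, let $I_0\subseteq I$ be a maximal isotropic subobject. If $S$ occurred in $I$, it would occur in $I_0^\perp/I_0$, since it is self-dual of multiplicity one. This quotient is a sum of simple objects with non-degenerate skew forms, which is a contradiction. So no summand of $\N$ is a factor of $I$. Hence $\operatorname{rk}I\le n-c(F)$, and $c(F)\le3$.

(iii) As $\omega_F$ is torsion and $F$ is general, the map defined by $|kK_X|$ is regular along $F$ and contracts it. So $F$ is a leaf of a smooth projective model $G$ of a component of the general fiber, and $G$ is birational to $M$.

Suppose that $\omega_M$ is torsion and $c(M)\le3$. The canonical cover of $M$ induces an \'etale cover $\bar G\to G$, obtained by extracting a root of a pluricanonical form. This form has no zeros on $F$, so the components of the preimage of $F$ are copies of $\bar F$, and they are leaves of $\bar G$. Now $\bar G$ is birational to $\bar M$, so it satisfies (i). Hence $c(F)\le3$.

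Suppose instead that $M$ is a Calabi--Yau complete intersection, so that $\Pic(M)$ is generated by the hyperplane class $H$. Assume that $0<\dim F<\dim M$, and resolve the corresponding rational fibration of $M$ by $\nu\colon M'\to M$. The pullback of a very ample divisor on the base has the form $a\nu^*H-D$, with $a>0$ and $D$ effective and exceptional. So $D$ is big on the general fiber. The divisor $K_{M'}$ is effective and contains every exceptional divisor, so it is big on the general fiber too. This is impossible, as that fiber is birational to $F$. Therefore $F$ is a point or is birational to $M$. In the latter case $F$ and $M$ are isomorphic in codimension one, and then isomorphic because the Picard number is one. By the Lefschetz hyperplane theorem, (T3) holds.
\end{proof}

\emph{Remark.}
For an arbitrary equivalence, Proposition \ref{bundles} confines any failure of Conjecture \ref{hodge} to the bundles $K^{a,b}$ with $2\le b\le c-2$. These vanish when the null bundle comes from a single Calabi--Yau factor. So if this is the case for the leaves of both $\Phi$ and $\Phi^{-1}$, then both conjectures hold with no condition on the Hodge numbers of that factor.

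The method stops at $b=3$, because $\exp\frac\pi2(L-\Lambda)$ does not distinguish the four-dimensional representation of $\sll_2$ from two copies of the two-dimensional one. A positive answer to the following question would disprove Conjecture \ref{hodge}, and we are not able to rule it out.

\begin{question}\label{open}
Can a Calabi--Yau sixfold be derived equivalent to a free quotient $(Z_1\times Z_2)/\Gamma$, where $Z_1$ and $Z_2$ are Calabi--Yau threefolds and $\Gamma$ preserves both holomorphic $3$-forms?
\end{question}

\end{document}
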